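# Hierarchical binding in two dimensions: separation energies and bound states of $N$ particles with short-ranged attractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ particles of arbitrary masses in a plane, attracting each other through zero-range forces or through short-ranged potentials with shallow dimers. We prove that an explicit finite rule gives the energy needed to split the ground state into any two fragments, up to a factor bounded uniformly in all dimer energies. The rule merges clusters scale by scale and adds their running couplings. It also gives the excitation gap. There is exactly one bound state unless the last two mergers occur at comparable energies. For an $AAB$ system with mass ratio $m=m_B/m_A$, the atom–dimer separation energy in units of $E_{AB}$ grows as $(E_{AA}/E_{AB})^{(2+3m)/(4+4m)}$, and we derive the prefactor. This replaces a fitted law according to which that energy saturates.

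## 1. Introduction

Any attraction binds two particles in two dimensions (2D), with an energy that is exponentially small in the inverse coupling [1]. Modest differences between the couplings in a mixture therefore become enormous differences between its dimer energies. A theory of planar clusters has to cope with energy ratios of any size.

Three identical bosons with zero-range forces have two bound states, at 16.52 and 1.27 times the dimer energy [2, 3]. Bellotti *et al* [4] treated two identical particles and a third. They computed the universal three-body energy as a function of $E_{AA}/E_{AB}$ and $m$, fitted its asymptotic form, and mapped the number of bound states numerically. Three different particles were later described by another fit [5]. The growing number of states of two heavy particles and a light one has been studied numerically and in the Born–Oppenheimer approximation [6–8].

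Beyond three particles, energies have been computed for particular clusters [9–11], and asymptotic laws are known for many identical bosons [12, 13]. The existence of a bound ground state for attractive forces is an old result [14, 15], and the zero-range Hamiltonian has been constructed for every $N$ [16, 17]. To our knowledge, no earlier work gives the separation energies of a general cluster in terms of unequal dimer energies.

The purpose of this paper is to obtain such a relation for all $N$, all masses and all dimer energies, and to use it to count bound states. Several ingredients are borrowed. The running coupling was applied to planar droplets in [12], and dimers were treated as point particles in [11]. Eliminating the strongest bond first is the strategy of the strong-disorder renormalization group [18]. Exchange terms were bounded in a similar way in [16]. The merging rule and the uniform control of its errors are the new elements.

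Section 2 defines the model and the rule. Section 3 derives the separation energies, including the sharp three-body law. Section 4 treats the gap and the number of bound states, and section 5 concludes.

## 2. Formalism and notation

### 2.1. Hamiltonian

Let $S$ be a set of $N\ge2$ particles with masses $m_i$, and put $\hbar=1$. With the centre of mass removed,

$$H_S=T_S-\sum_p g_p\,v_p(\mathbf r_p),\qquad g_p>0. \tag{1}$$

Here $T_S$ is the kinetic energy and $p$ runs over pairs, with relative coordinates $\mathbf r_p$ and reduced masses $\mu_p$. Each $v_p$ has integral 1, vanishes for $|\mathbf r|>r_0$, and obeys $0\le v_p\le\kappa/r_0^2$.

The masses and $\kappa$ are fixed. All constants, including those implied by $O(1)$, $\lesssim$ and $\asymp$, depend only on them. In particular they do not depend on $g_p$ or $r_0$.

For $C\subset S$ put $E_C=-\inf\operatorname{spec}H_C$ and $h_C=H_C+E_C$, with $E_C=0$ for one particle. Thus $E_p$ is a dimer binding energy. A *cut* $X|Y$ divides $S$ into two non-empty parts, and its separation energy is

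$$\Delta(X|Y)=E_S-E_X-E_Y. \tag{2}$$

By the HVZ theorem [19], the continuum of $h_S$ starts at $\Delta_S=\min\Delta(X|Y)$. A *bound state* is an eigenstate below this threshold. If $\Delta_S>0$, the normalized ground state $\varphi_S$ is unique and positive. It is then symmetric in any identical particles, so our results also cover bosons.

Set $t_0=\ln r_0^{-2}$ and $\tau_p=\ln E_p$. We assume shallow dimers, $\tau_p\le t_0-K_0$, where $K_0$ is a sufficiently large constant. Then

$$2\pi/g_p=\mu_p(t_0-\tau_p)+O(1). \tag{3}$$

Indeed, $1/g_p$ is the largest eigenvalue of $v_p^{1/2}G\,v_p^{1/2}$, where $G$ is the free Green function at energy $-E_p$. On the support of $v_p$,

$$G(\mathbf r-\mathbf r')=\frac{\mu_p}{2\pi}(t_0-\tau_p)+O\big(1+\big|\ln(|\mathbf r-\mathbf r'|/r_0)\big|\big),$$

and the remainder contributes an operator of bounded Hilbert–Schmidt norm.

If a fixed radial shape is rescaled with $r_0\to0$ at fixed $E_p$, the operators (1) converge in norm resolvent sense to the zero-range Hamiltonian [17]. Our estimates are uniform in $r_0$, so **they all hold for the zero-range model** used in [4, 5].

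### 2.2. The merging rule

Let $t$ be the logarithm of an energy. Every two clusters $C,D$, with reduced mass $\mu_{CD}$, carry an inverse coupling $\ell_{CD}(t)$. We start from single particles at $t_0$ and lower $t$ according to

$$\ell_p(t_0)=\mu_p(t_0-\tau_p),\qquad d\ell_{CD}/dt=\mu_{CD}. \tag{4}$$

When $\ell_{CD}$ reaches zero, $C$ and $D$ merge. If several vanish together, each connected group merges at once. At a merger the couplings add: for the resulting clusters $C',D'$,

$$\frac1{\ell_{C'D'}}=\sum_{C\subset C',\;D\subset D'}\frac1{\ell_{CD}}. \tag{5}$$

The flow (4) then resumes with the new reduced masses.

After $n\le N-1$ steps, at scales $t_1>\dots>t_n$, only $S$ remains. Let $\mathcal P_j$ be the partition in force for $t_{j+1}<t<t_j$. For a cut, let $t(X|Y)$ be the largest scale at which a cluster meeting both $X$ and $Y$ forms. Its minimum over cuts is $t_n$. Above $t(X|Y)$, the rule for $S$ restricted to $X$ is the rule for $X$ alone.

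We also need a matrix form of the rule. The pairs that join two given clusters $C,D$ form a *block* $\beta$, and we write $\mu_\beta,\ell_\beta$ for $\mu_{CD},\ell_{CD}$. For pairs $p,q$ joining different clusters of $\mathcal P_j$, define

$$W_j(t)_{pq}=\int_t^{t_0}w_{pq}(u)\,du,\qquad M_j(t)=\operatorname{diag}\big(\ell_p(t_0)\big)-W_j(t). \tag{6}$$

Here $w_{pq}(u)=\mu_\beta$ if $p$ and $q$ lie in the same block $\beta$ at scale $u$, and $w_{pq}(u)=0$ otherwise. In (6) the partition $\mathcal P_j$ is kept for all $u<t_j$.

**Lemma 1.** *For $t_{j+1}\le t\le t_0$ we have $M_j(t)\ge\mu_{\min}(t-t_{j+1})$, where $\mu_{\min}=\min_p\mu_p$. If $\ell_\beta(t_{j+1})=0$ for a block $\beta$ of $\mathcal P_j$, then $M_j(t_{j+1})$ has a non-negative unit null vector supported in $\beta$.*

*Proof.* At each scale the matrix is block diagonal. We claim that, while $\ell_\beta>0$, the block $M_\beta$ is positive definite and its inverse has non-negative entries with sum $1/\ell_\beta$. This holds at $t_0$.

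Between mergers, $M_\beta$ changes by $-x\mathbf 1\mathbf 1^T$ while $\ell_\beta$ decreases by $x$. The Sherman–Morrison formula,

$$(M_\beta-x\mathbf 1\mathbf 1^T)^{-1}=M_\beta^{-1}+\frac{x\,M_\beta^{-1}\mathbf 1\mathbf 1^TM_\beta^{-1}}{1-x/\ell_\beta},$$

preserves the claim. At a merger, the new blocks are direct sums of old ones, which reproduces (5).

Hence $\|M_\beta^{-1}\|\le1/\ell_\beta$. As $t$ decreases, the inverse coupling of the block containing a given pair falls at rate at least $\mu_{\min}$ and jumps only downwards. It is still non-negative at $t_{j+1}$, which gives the inequality. The null vector is proportional to $M_\beta(t_j)^{-1}\mathbf 1$. ∎

### 2.3. Integral equations

For a partition $\mathcal P$, let $H_{\mathcal P}$ contain only the potentials inside its clusters, and put $E_{\mathcal P}=\sum_{C\in\mathcal P}E_C$. Then $H_{\mathcal P}+E_{\mathcal P}=\sum_Ch_C+T_{\mathcal P}$, where $T_{\mathcal P}$ is the kinetic energy of the cluster centres.

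Let $a_p=v_p^{1/2}(\mathbf r_p)$, and let $a$ be the column of these operators for pairs joining different clusters. For $z>0$ define

$$R(z)=(H_{\mathcal P}+E_{\mathcal P}+z)^{-1},\qquad Q(z)=\operatorname{diag}(1/g_p)-aR(z)a^*. \tag{7}$$

By the Birman–Schwinger principle, the spectral subspace of $H_S$ below $-E_{\mathcal P}-z$ has the same dimension as the negative subspace of $Q(z)$. If $Q(z)\ge1$, then

$$(H_S+E_{\mathcal P}+z)^{-1}=R+Ra^*Q^{-1}aR. \tag{8}$$

The same holds when only some of the missing potentials are added, with $Q$ restricted to those pairs.

By the Feynman–Kac formula, resolvents below the spectrum have non-negative kernels. These kernels decrease with $z$ and increase when attraction is added. We repeatedly use

$$f_{z,z'}(x)=\frac1{x+z}-\frac1{x+z'}\le\frac{z'}{x(x+z')},\qquad z<z'.$$

This function is decreasing and convex on $[0,\infty)$, with integral $\ln(z'/z)$.

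**Lemma 2.** *Let $f\ge0$ be decreasing and $F=f(H_{\mathcal P}+E_{\mathcal P})$. If $p,q$ lie in the same block $\beta$, then $\|a_pFa_q\|\le(\mu_\beta/2\pi)\int_0^\infty f$. If they lie in different blocks, then $\|a_pFa_q\|\lesssim\sup_x xf(x)$.*

*Proof.* Fourier transform in the cluster centres. At momentum $k$, the operator $F$ acts on the internal coordinates of the clusters with norm at most $f(T_{\mathcal P}(k))$.

For $p\in\beta$, the vector $\mathbf r_p$ is the relative position $\mathbf r_\beta$ of two centres plus a function of the internal coordinates. Apply Cauchy–Schwarz in $\mathbf r_\beta$ and use $\int v_p=1$. This bounds the internal norm of $\widehat{a_p\psi}(k)$ by a function $n_\psi$ that is independent of the momentum $\mathbf k_\beta$ conjugate to $\mathbf r_\beta$. Its $L^2$ norm in the remaining momenta is $\|\psi\|$. So $|\langle\psi,a_pFa_q\chi\rangle|$ is at most the momentum integral of $n_\psi n_\chi f(T_{\mathcal P})$.

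For one block, choose Jacobi coordinates, so that $T_{\mathcal P}\ge\mathbf k_\beta^2/2\mu_\beta$, and integrate over $d^2k_\beta/(2\pi)^2$. For two blocks, take $\mathbf r_\beta$ and $\mathbf r_{\beta'}$ among the coordinates. Then $T_{\mathcal P}\gtrsim\mathbf k_\beta^2+\mathbf k_{\beta'}^2$, and the kernel $1/(\mathbf k^2+\mathbf k'^2)$ is bounded on $L^2(\mathbb R^2)$ by Hilbert's inequality. ∎

**Lemma 3.** *Suppose every cut of a set $X$ that separates the particles $i,i'$ has separation energy at least $\Delta_0>0$. For a unit vector $\psi$ and $\rho\ge r_0$, the probability that $|\mathbf x_i-\mathbf x_{i'}|\ge2N\rho$ is $\lesssim(\langle\psi,h_X\psi\rangle+\rho^{-2})/\Delta_0$.*

*Proof.* For such a cut, let $d$ be the smallest distance between particles on opposite sides. Choose smooth functions of $d/\rho$ with $\theta_1^2+\theta_2^2=1$, where $\theta_2=0$ for $d\le\rho$ and $\theta_2=1$ for $d\ge2\rho$. The potentials across the cut vanish where $\theta_2\neq0$. The IMS localization formula [19] therefore gives $h_X\ge\Delta_0\theta_2^2-O(\rho^{-2})$.

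If $|\mathbf x_i-\mathbf x_{i'}|\ge2N\rho$, project all particles on the line through these two. The projections leave a gap of at least $2\rho$ between them, so one of these cuts has $d\ge2\rho$. Summing over cuts finishes the proof. ∎

## 3. Universal properties

**Theorem 1.** *There is a constant $K$, independent of the dimer energies and of $r_0$, such that for every cut*

$$K^{-1}e^{t(X|Y)}\le\Delta(X|Y)\le K\,e^{t(X|Y)}. \tag{9}$$

*In particular, $\Delta_S\asymp e^{t_n}$.*

No separation of scales is assumed. The energy in (9) can be arbitrarily small compared with $E_S$, so estimating $E_S$, $E_X$ and $E_Y$ separately would not give it.

### 3.1. Upper bound

Write $R_j,Q_j$ for the operators (7) belonging to $\mathcal P_j$. We show by induction on $j$ that

$$2\pi\|a_pR_j(e^t)a_q\|\le W_j(t)_{pq}+O(1),\qquad t\le t_0. \tag{10}$$

First we note a consequence. For $F=(F_p)$, let $\nu$ be the vector of norms $\|F_p\|$. Equations (3) and (10) give

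$$2\pi\langle F,Q_j(e^t)F\rangle\ge\nu^TM_j(t)\nu-O(1)|\nu|^2 .$$

By Lemma 1 and monotonicity in $z$, there is a constant $K_j'>0$ such that

$$Q_j(z)\ge1\quad\text{for}\quad z\ge\zeta_j:=e^{t_{j+1}+K_j'}. \tag{11}$$

We choose $K_0$ larger than all $K_j'$, so that $\zeta_j\le e^{t_0}$.

For $j=0$ and $t=t_0$, the norm in (10) is at most $\kappa$. For $t<t_0$, apply Lemma 2 to the difference $R_0(e^t)-R_0(e^{t_0})$.

Now assume (10) for $j$. Let $J$ be the pairs that become internal at $t_{j+1}$, and let $p,q$ join different clusters of $\mathcal P_{j+1}$. First take $e^t\ge\zeta_j$ and put $z=e^t+E_{\mathcal P_{j+1}}-E_{\mathcal P_j}\ge e^t$. By (8) and (11),

$$R_{j+1}(e^t)=R_j(z)+R_j(z)\,a_J^*\,Q_J^{-1}a_J\,R_j(z),\qquad\|Q_J^{-1}\|\le1 .$$

No pair of $J$ has shared a block with $p$ or $q$, so the corresponding entries of $W_j$ vanish. By (10) and monotonicity of the kernels, the second term therefore contributes only $O(1)$ to $a_pR_{j+1}a_q$. The first term obeys (10), and $W_j(t)_{pq}=W_{j+1}(t)_{pq}$ in this range.

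For $e^t<\zeta_j$, apply Lemma 2 to $R_{j+1}(e^t)-R_{j+1}(\zeta_j)$. Between different blocks this adds $O(1)$. Within a block it adds at most $\mu_\beta(\ln\zeta_j-t)$ to the left side of (10). That is the increase of $W_{j+1}$ up to $O(1)$, which completes the induction.

Equation (11) implies

$$E_S\le E_{\mathcal P_j}+\zeta_j. \tag{12}$$

If $t(X|Y)=t_{j+1}$, then $\mathcal P_j$ refines the cut. Hence $E_X+E_Y\ge E_{\mathcal P_j}$, and the upper bound in (9) follows.

### 3.2. Lower bound

We use induction on $N$. Thus (9) holds within $X$ and within $Y$, and both have ground states. Put $\varphi=\varphi_X\varphi_Y$ and $h=h_X+h_Y$.

Let $\mathbf r$ be the relative position of the two centres, $\mathbf P$ its momentum, and $y=\mathbf P^2/2\mu_{XY}$. For the partition $\{X,Y\}$ we have $R(z)=(h+y+z)^{-1}$. For pairs and blocks across the cut, write $\mathbf r_p=\mathbf r+\boldsymbol\eta_p$ and $\mathbf r_\beta=\mathbf r+\boldsymbol\eta_\beta$. The vectors $\boldsymbol\eta$ depend only on the internal coordinates of $X$ and $Y$.

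Let $t(X|Y)=t_{j+1}$. Some block $\beta_*$ of $\mathcal P_j$ across the cut has $\ell_{\beta_*}(t_{j+1})=0$. Take its null vector $b$ from Lemma 1, and write $b_\beta=\sum_{p\in\beta}b_p$. Our trial vector is $F_p=b_pa_p\varphi$, for which

$$\langle F,Q(z)F\rangle=\sum_p\frac{b_p^2}{g_p}-\langle u,R(z)u\rangle,\qquad u=\sum_pb_pv_p\varphi\ge0 .$$

Fix $t<t_{j+1}$. Put $z_\sigma=e^{t_\sigma}$ for $0\le\sigma\le j$, put $z_{j+1}=e^t$, and let $f_\sigma=f_{z_{\sigma+1},z_\sigma}$. Then $R(e^t)\ge\sum_\sigma f_\sigma(h+y)$.

Each $f_\sigma(h+y)$ is a positive multiple of a product of two resolvents, so its kernel is non-negative. In the term $\sigma$ we may thus split $u=\sum_\beta u_\beta$ over the blocks of $\mathcal P_\sigma$ and drop the cross terms:

$$\langle u,R(e^t)u\rangle\ge\sum_{\sigma=0}^j\sum_\beta\int\!\frac{d^2P}{(2\pi)^2}\,\langle\hat u_\beta,f_\sigma(h+y)\hat u_\beta\rangle, \tag{13}$$

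where $\hat u_\beta=\sum_{p\in\beta}b_p\hat v_p(\mathbf P)e^{i\mathbf P\cdot\boldsymbol\eta_p}\varphi$.

Next we show that the clusters of $\mathcal P_\sigma$ act as points in this term. Any cut of $X$ or $Y$ through such a cluster has scale at least $t_\sigma$. By the induction hypothesis its separation energy is $\gtrsim z_\sigma$.

For $y\le z_\sigma$, apply Lemma 3 with $\rho=(yz_\sigma)^{-1/4}\ge r_0$. It shows that $|\boldsymbol\eta_p-\boldsymbol\eta_\beta|\lesssim\rho$ except with probability $\lesssim1/(\rho^2z_\sigma)$. Therefore

$$\big\|(e^{i\mathbf P\cdot(\boldsymbol\eta_p-\boldsymbol\eta_\beta)}-1)\varphi\big\|\lesssim\Big(y\rho^2+\frac1{\rho^2z_\sigma}\Big)^{1/2}\lesssim(y/z_\sigma)^{1/4}. \tag{14}$$

The final bound is trivial for $y>z_\sigma$, and it also holds for $|\hat v_p-1|\le\min(2,|\mathbf P|r_0)$.

Replacing $\hat u_\beta$ by $b_\beta e^{i\mathbf P\cdot\boldsymbol\eta_\beta}\varphi$ in (13) thus costs at most a constant times

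$$\int_0^\infty(y/z_\sigma)^{1/4}\frac{z_\sigma\,dy}{y(y+z_\sigma)}=\pi\sqrt2 .$$

This error is independent of $t$ and of the lengths of the intervals between mergers.

For $\beta=(C,D)$, let $m_C$ denote the total mass of $C$, and similarly for the other sets. Integration by parts with $h\varphi=0$ shows that the mean of $h+y$ in the state $e^{i\mathbf P\cdot\boldsymbol\eta_\beta}\varphi$ is

$$\frac{\mathbf P^2}2\Big(\frac1{m_C}-\frac1{m_X}+\frac1{m_D}-\frac1{m_Y}\Big)+\frac{\mathbf P^2}{2\mu_{XY}}=\frac{\mathbf P^2}{2\mu_\beta}.$$

By Jensen's inequality, the mean of $f_\sigma(h+y)$ is at least $f_\sigma(\mathbf P^2/2\mu_\beta)$. The integral of this over $d^2P/(2\pi)^2$ is $(\mu_\beta/2\pi)\ln(z_\sigma/z_{\sigma+1})$.

Summing gives $2\pi\langle u,R(e^t)u\rangle\ge b^TW_j(t)b-O(1)$. With (3) we obtain

$$2\pi\langle F,Q(e^t)F\rangle\le b^TM_j(t)b+O(1)=-\mu_{\beta_*}b_{\beta_*}^2(t_{j+1}-t)+O(1).$$

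Since $b_{\beta_*}\ge1$, this is negative once $t_{j+1}-t$ exceeds a constant. Then $E_S>E_X+E_Y+e^t$, which proves Theorem 1. ∎

### 3.3. Dependence on two-body energy

For three particles, take the largest dimer energy as the unit, $E_{12}=1$. Put $L_\alpha=-\ln E_{\alpha3}$ for $\alpha=1,2$. For two pairs that share a particle $k$, with other members $i$ and $i'$, define

$$c^2=\frac{m_im_{i'}}{(m_i+m_k)(m_{i'}+m_k)},\qquad s^2=1-c^2 .$$

We write $c_\alpha,s_\alpha$ for the pairs $12$ and $\alpha3$, and $c_0,s_0$ for the pairs $13$ and $23$. Since $s_\alpha^2=\mu_{\alpha3}/\mu_{12,3}$, Theorem 1 gives

$$\Delta_S\asymp e^{-\Lambda},\qquad\frac1\Lambda=\frac1{s_1^2L_1}+\frac1{s_2^2L_2}. \tag{15}$$

The constant can be found as well. Put $w_\alpha=\Lambda/(s_\alpha^2L_\alpha)$ and

$$\Phi_\alpha(x)=\int_0^1\frac{s_\alpha^2\,dv}{s_\alpha^2+xv(1-c_\alpha^2v)},\qquad I_{\alpha\alpha'}=\int_0^\infty\Big[\frac{\Phi_\alpha(x)\Phi_{\alpha'}(x)}{\ln(1+x)}-\frac{1_{x<1}}x\Big]dx,$$

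$$\Omega_{\alpha\alpha}=-\frac{s_\alpha^4\ln s_\alpha^2}{c_\alpha^2}-I_{\alpha\alpha},$$

$$\Omega_{12}=\Omega_{21}=-\frac{s_1^2s_2^2}{\pi^2}\int\!\frac{d^2k\,d^2q}{(s_1^2+k^2)(s_2^2+q^2)(s_0^2+k^2+q^2+2c_0\mathbf k\cdot\mathbf q)}-I_{12}.$$

**Theorem 2.** *In the zero-range model, as $L_1,L_2\to\infty$,*

$$\ln\Delta_S=-\Lambda-\sum_{\alpha,\alpha'}w_\alpha w_{\alpha'}\Omega_{\alpha\alpha'}+o(1). \tag{16}$$

*Proof.* Let $E=1+\delta$ be the trimer binding energy. By (15), $\delta\to0$. In mass-scaled momenta, the square-integrable spectator functions obey [4, 16]

$$\ln\frac{q^2+E}{E_p}\,f_p(\mathbf q)=\frac1\pi\sum_{p'\ne p}\int\frac{f_{p'}(\mathbf k)\,d^2k}{s^2E+q^2+k^2+2c\,\mathbf q\cdot\mathbf k},$$

where $c,s$ belong to the pairs $p,p'$. These kernels define bounded operators that are norm continuous in $E$.

Let $\mathcal K'$ be the part that couples $13$ and $23$, and let $\mathcal K$ map $f=(f_{13},f_{23})$ to the channel $12$. Eliminating $f_{12}$ gives, with $L=\operatorname{diag}(L_1,L_2)$,

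$$\Big[L+\ln(k^2+E)-\mathcal K'-\mathcal K^*\frac1{\ln(q^2+E)}\mathcal K\Big]f=0 .$$

The kernel of $\mathcal K$, viewed as an $L^2$ function of $\mathbf k$, is Lipschitz in $(\mathbf q,E)$ for $|\mathbf q|\le1$. At $\mathbf q=0$ and $E=1$ it equals $u_\alpha=1/[\pi(s_\alpha^2+k^2)]$.

In the last term, subtract $|u\rangle\langle u|/(q^2+\delta)$ from the integrand for $|\mathbf q|<1$. The remainder has norm $\lesssim1/|\mathbf q|$, which is integrable. The equation becomes

$$(L+U_\delta)f=\pi\ln(1/\delta)\,u\,\langle u,f\rangle,$$

where $U_\delta-\ln(1+k^2)$ is bounded and converges in norm as $\delta\to0$.

Now $\pi\|u_\alpha\|^2=s_\alpha^{-2}$, the functions $U_\delta u_\alpha$ are bounded in $L^2$, and $\Lambda\asymp\min L_\alpha$. Two uses of the resolvent identity give

$$\frac1{\ln(1/\delta)}=\pi\langle u,(L+U_\delta)^{-1}u\rangle=\frac1\Lambda-\pi\langle L^{-1}u,U_\delta L^{-1}u\rangle+O(\Lambda^{-3}).$$

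Inverting yields (16) with $\Omega_{\alpha\alpha'}=\pi s_\alpha^2s_{\alpha'}^2\langle u_\alpha,U_0u_{\alpha'}\rangle$. The terms $\ln(1+k^2)$ and $\mathcal K'$ give the first parts of $\Omega_{\alpha\alpha}$ and $\Omega_{12}$. A Feynman parameter gives $\pi s_\alpha^2(\mathcal Ku_\alpha)(\mathbf q)=\Phi_\alpha(q^2)$ at $E=1$, so the subtracted integral contributes $-I_{\alpha\alpha'}$. ∎

For the $AAB$ system, let $\epsilon_3$ and $\epsilon_{AA}$ be the trimer and $AA$ binding energies in units of $E_{AB}$. Here $s_\alpha^2=(2+m)/(2+2m)$ and $w_\alpha=1/2$, so

$$\epsilon_3-\epsilon_{AA}=e^{-(\Omega_{11}+\Omega_{12})/2}\;\epsilon_{AA}^{\frac{2+3m}{4+4m}}\,\big(1+o(1)\big),\qquad\epsilon_{AA}\to\infty. \tag{17}$$

The fit $\epsilon_3\approx\epsilon_{AA}\ln(\mathcal G_1(m)/\epsilon_{AA}+e)$ of [4] makes this difference tend to the constant $\mathcal G_1/e$. The parametrization of [5] makes it grow linearly. Both may serve over finite ranges, but the true growth is the intermediate power in (17).

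### 3.4. Mass dependence

The exponent in (17) increases from $1/2$ at $m\to0$, through $5/8$ at $m=1$, to $3/4$ at $m\to\infty$.

More generally, take $N_A$ bosons $A$ and $N_B$ bosons $B$, with $E_{AA}=E_{BB}>E_{AB}$. Each species merges at $\ln E_{AA}$, and (5) adds $N_AN_B$ equal couplings. Hence

$$\Delta_S\asymp E_{AA}\Big(\frac{E_{AB}}{E_{AA}}\Big)^{\theta},\qquad\theta=\frac{N_A+N_Bm}{N_A^2N_B^2(1+m)}. \tag{18}$$

For two dimers of equal mass, $\theta=1/8$.

With more scales the exponents become nonlinear. Take four equal masses with $E_{12}=1$, $E_{13}=E_{23}=e^{-L}$, and all $E_{i4}=e^{-L'}$, where $L'>L>0$. The trimer forms at $t_2=-3L/8$. At that scale $\ell_{12,4}=(L'-L)/4$ and $\ell_{34}=(8L'-3L)/16$. Therefore

$$\ln\Delta_S=-\frac{3L}8-\frac{(L'-L)(8L'-3L)}{36L'-21L}+O(1).$$

## 4. Stability

The same rule controls the spectrum above the ground state.

**Theorem 3.** *There is a constant $K$, independent of the dimer energies and of $r_0$, with the following properties.*

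1. *The gap between the ground state and the rest of the spectrum lies between $e^{t_n}/K$ and $Ke^{t_n}$.*
2. *If the last merger joins just two clusters $X,Y$ and $t_{n-1}-t_n\ge K$, then the lowest threshold is $-E_X-E_Y$ and there is exactly one bound state.*

### 4.1. Excitation gap

The gap is at most $\Delta_S$, which gives the upper bound. We prove the lower bound by induction on $N$.

Suppose it fails along a sequence of systems. Rescale lengths so that $t_n=0$, and the gap then tends to zero. Pass to a subsequence along which the partitions are fixed and each merger scale either stays bounded or tends to infinity. Let $j$ be the last index with $t_j\to\infty$, or $j=0$ if there is none.

By the induction hypothesis, the gaps of the composite clusters in $\mathcal P_j$ diverge. Let $\Pi$ project on the product of the cluster ground states, and put $T=T_{\mathcal P_j}$. Fix $z\ge2\sup\zeta_j$. Then

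$$\|R_j(z)-\Pi(T+z)^{-1}\|\to0. \tag{19}$$

Put $z'=z+E_{\mathcal P_j}-E_S$, which lies in $[z/2,z]$ by (12). Lemma 2 gives $\|a_pR_j^{3/4}\|^2\lesssim z^{-1/2}$. Together with (8) and (11), this yields

$$(h_S+z')^{-1}\lesssim z^{-1/2}R_j(z)^{1/2}. \tag{20}$$

We claim that any two sequences of non-negative unit vectors with $\langle\psi,h_S\psi\rangle\to0$ have overlaps bounded away from zero.

For such a $\psi$, let $\chi\ge0$ be the function of the cluster centres obtained by projecting with $\Pi$. By (20) and Cauchy–Schwarz, $\langle\psi,R_j(z)\psi\rangle$ is bounded below. By (19), $\langle\chi,(T+z)^{-1}\chi\rangle$ is eventually at least some $c>0$.

Lemma 3 and Theorem 1 show that $\chi$ has arbitrarily small norm outside a sufficiently large fixed ball. Its restriction $\chi'$ to that ball therefore has $\langle\chi',(T+z)^{-1}\chi'\rangle\ge c/2$. Momenta with $T>4/c$ contribute at most $c/4$. The remaining momenta contribute at most a fixed multiple of $\|\chi'\|_1^2$. So $\|\chi'\|_1$ is bounded below.

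The kernel of $(T+z)^{-1}$ has a positive lower bound on the ball. For two such sequences, monotonicity of the kernels gives

$$\frac{\langle\psi_1,\psi_2\rangle}{z'}+o(1)=\langle\psi_1,(h_S+z')^{-1}\psi_2\rangle\ge\langle\psi_1,R_j(z)\psi_2\rangle\ge c'+o(1)$$

with $c'>0$. This proves the claim.

Now choose real unit vectors $\psi\perp\varphi_S$ whose mean of $h_S$ tends to zero. The energies of the positive and negative parts $\psi_\pm$ are non-negative and add up to that of $\psi$. We may assume $\|\psi_+\|^2\ge1/2$.

The claim, applied to $\psi_+$ and $\varphi_S$, bounds $\langle\psi_+,\varphi_S\rangle$ from below. This overlap equals $\langle\psi_-,\varphi_S\rangle\le\|\psi_-\|$. So the claim also applies to the normalized $\psi_+$ and $\psi_-$. They are orthogonal, a contradiction. ∎

### 4.2. Excited states

For the second statement we use the notation of section 3.2, with $\mathcal P_{n-1}=\{X,Y\}$. Put $G=e^{t_{n-1}}$ and $\zeta=\zeta_{n-1}$. By the first statement, $h\gtrsim G$ on the orthogonal complement of $\varphi$.

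For $0<z<\zeta$ and $u=\sum_pa_pF_p$, equation (11) gives

$$\langle F,Q(z)F\rangle\ge\|F\|^2-\int\!\frac{d^2P}{(2\pi)^2}\,\langle\hat u,f_{z,\zeta}(h+y)\hat u\rangle .$$

As in Lemma 2, $\|\hat u(\mathbf P)\|\lesssim\|F\|$. The part of $\hat u$ orthogonal to $\varphi$ therefore contributes $\lesssim(\zeta/G)\|F\|^2$ to the integral.

The component along $\varphi$ is $\langle\varphi,\hat u(\mathbf P)\rangle=\sum_p\langle e^{i\mathbf P\cdot\mathbf r}a_p\varphi,F_p\rangle$. Impose the single linear condition that it vanish at $\mathbf P=0$.

On the support of $a_p$ we have $|\mathbf r+\boldsymbol\eta_p|\le r_0$. Equation (14), with $\sigma=n-1$ and $\boldsymbol\eta_\beta=0$, then bounds this component by a constant times $(y/G)^{1/4}\|F\|$. Its contribution is

$$\lesssim\|F\|^2\int_0^\infty(y/G)^{1/2}\frac{\zeta\,dy}{y(y+\zeta)}=\pi(\zeta/G)^{1/2}\|F\|^2 .$$

If $t_{n-1}-t_n$ exceeds a large constant, $\zeta/G$ is small. Then $Q(z)$ is positive on a subspace of codimension one for every $z>0$. The spectral subspace of $H_S$ below $-E_X-E_Y$ thus has dimension at most one, so no continuum lies below that energy. Theorem 1 supplies one bound state. ∎

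For three particles, $t_1-t_2=\Lambda$. Excited trimers can therefore exist only if the two largest dimer energies are within a mass-dependent factor of each other. This proves, for all masses, the restriction seen in the computed phase diagrams of [4, 5]. Theorem 3 gives the corresponding restriction for every $N$. For example, the systems in (18) have exactly one bound state when $E_{AA}/E_{AB}$ is large.

### 4.3. Realistic systems

Consider fixed potentials with weak couplings $g_p=\lambda\gamma_p$. The proofs use $\tau_p$ only through (3), so we may start the rule from $\ell_p(t_0)=2\pi/g_p$. By homogeneity, $t_0-t_j=A_j/\lambda$, with $A_j$ determined by the masses and the $\gamma_p$. Hence

$$\Delta_S\asymp r_0^{-2}e^{-A_n/\lambda},\qquad\lambda\to0 .$$

This extends the two-body weak-coupling exponent of [1] to $N$ particles with the attractive potentials (1).

Simultaneous mergers occur only for a set of $(\gamma_p)$ of measure zero. Indeed, for a given sequence of earlier mergers, the zero of $\ell_\beta$ is strictly monotone in any $\gamma_p$ with $p\in\beta$, while the other blocks do not depend on that $\gamma_p$. **For almost all relative strengths, the weakly coupled $N$-body system thus has exactly one bound state.**

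In tightly confined gases with weak attraction, dimer energies depend exponentially on the inverse three-dimensional scattering lengths [20]. Widely separated energies are therefore natural in mixtures. Our theorems concern the strictly planar model and do not include transverse excitations.

## 5. Summary and conclusions

The rule (4)–(5) determines every separation energy and the excitation gap of an attractive planar cluster, within factors that do not depend on the dimer energies. It also confines excited bound states to the region where the last two mergers nearly coincide. These results hold for any number of particles, both for shallow finite-range potentials and in the zero-range limit.

For three particles we obtained the asymptotic separation energy with its prefactor. It is a mass-dependent power law, which corrects the earlier fitted forms.

The constants $K$ depend on $N$ and on the masses, and we have not evaluated them. The number of excited states near coinciding mergers, including the critical masses of [4], is not determined here. Repulsive pairs and identical fermions are also outside the argument, which relies on positive kernels.
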